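\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\F}{\mathbb F}
\newcommand{\den}{\operatorname{den}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Triangle-Free Graphs Approaching the Krein Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
As a relaxation of the existence problem for triangle-free strongly regular graphs, Razborov introduced the following function. For a rational $\rho$, let $a(\rho)$ be the largest $a$ such that in some triangle-free regular graph of density $\rho$ every two non-adjacent vertices have a common neighbourhood of density at least $a$. His upper bound, derived in the form of a Krein condition, is $\rho^2+\rho^3+O(\rho^4)$. We prove that
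$$a(\rho)=\rho^2+\Theta(\rho^3)$$
for all small $\rho$ whose denominator is at most $\exp\exp(\rho^{-1/500})$. A double exponential restriction of this kind is necessary. Along a sequence of densities we obtain $\rho^2+(\frac12-o(1))\rho^3$, the value that an infinite family of triangle-free strongly regular graphs with two common neighbours would give. It also follows that the number of $\rho$ with $a(\rho)\geq\epsilon$ is double exponential in a power of $1/\epsilon$. Our graphs are lifts of generalized quadrangles along pairwise independent labels.
\end{abstract}

\section{Introduction}

Apart from complete bipartite graphs, seven triangle-free strongly regular (TFSR) graphs are known. The sparsest one is the Hoffman--Singleton graph, of density $7/50$. Infinitely many further parameter sets are feasible \cite{Big}. Individual sets are occasionally excluded (see \cite{Aki} for a recent case), but it is not known whether arbitrarily sparse TFSR graphs exist.

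Razborov \cite{Raz} proposed to study this question through an extremal problem. Call a graph $G$ on $n$ vertices {\em $\rho$-regular} if all its degrees are equal to $\rho n$, and let
$$
a(G)\df\min_{(u,v)\notin E(G)}\frac{|N_G(u)\cap N_G(v)|}{n}.
$$
Let $a(\rho)$ be the maximum of $a(G)$ over all triangle-free $\rho$-regular graphs; it is attained \cite[\S4]{Raz}. In a triangle-free graph every walk of length two joins non-adjacent vertices, and therefore
\begin{equation}\label{eq:upper}
a(\rho)\leq\frac{\rho^2}{1-\rho}=\rho^2+\rho^3+O(\rho^4).
\end{equation}
The main theorem of \cite{Raz} improves this to a bound attained by the Clebsch, Petersen and Higman--Sims graphs. For small $\rho$ it is called the {\em Krein bound}, and it differs from \eqref{eq:upper} by $O(\rho^5)$.

Consider now a TFSR graph of degree $k$ in which non-adjacent vertices have $c$ common neighbours. The identity $k(k-1)=c(n-k-1)$ gives
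\begin{equation}\label{eq:tfsr}
a(G)=\rho^2\Big(1+\frac{c-1}k+\frac c{k^2}\Big)=\rho^2+\Big(1-\frac1c\Big)\rho^3+O(\rho^4).
\end{equation}
So all TFSR graphs lie in the window $\rho^2<a\leq\rho^2/(1-\rho)$. This window is very narrow. To enter it, a graph must give {\em every} non-adjacent pair more common neighbours than a random graph of the same density does on average, although its own average is larger only by a factor of about $1+\rho$. If the window were empty for small $\rho$, there would be only finitely many non-bipartite TFSR graphs.

We show that the window is occupied at every small density, subject only to an unavoidable bound on the denominator. Moreover, it is occupied to a constant fraction of its width: $a(\rho)=\rho^2+\Theta(\rho^3)$ (Theorem~\ref{thm:main}). Along a sequence of densities we reach half of the width (Theorem~\ref{thm:half}), which matches \eqref{eq:tfsr} with $c=2$.

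\begin{remark}
Earlier lower bounds are on a coarser scale. Regular triangle-free graphs of diameter 2 and degree $O(\sqrt n)$ were constructed in \cite{HS,HL} (see also \cite{FS}), and they give $a(\rho)=\Omega(\rho^2)$ for certain $\rho\to0$. We are not aware of an earlier example with $a(G)\geq\rho^2$ and $0<\rho<7/50$. For the opposite regime, in which $a(G)$ is a large constant, see \cite{WYZ}.
\end{remark}

\begin{remark}\label{rem:den}
The function $a(\rho)$ depends on the arithmetic of $\rho$. By \cite[\S4]{Raz}, after twins are identified, a triangle-free graph with $a(G)=a>0$ has $N\leq(2/a)^{1+1/a}+2/a$ vertices. If the graph is regular, then $\rho$ is determined by a linear system with $N+1$ unknowns and coefficients $0,\pm1$. So its denominator $\den(\rho)$ is at most $(N+1)!$. In particular, $a(\rho)\geq\rho^2$ forces $\den(\rho)\leq\exp\exp(\rho^{-2-o(1)})$. Thus the hypothesis of Theorem~\ref{thm:main} is optimal up to the value of the exponent. The density of a hypothetical sparse TFSR graph satisfies it with much room, as the Krein condition implies $n\leq\rho^{-4}$.
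\end{remark}

\begin{remark}
The idea of placing a triangle-free graph on each line of a generalized quadrangle is taken from Conlon's construction of pseudorandom graphs \cite{Con}. Random choices, as made there, produce relative errors of order at least $\sqrt\rho$ in the common neighbourhoods, and we can afford only a fraction of $\rho$. We remove these errors altogether by replacing each point with a probability space carrying pairwise independent labels. This is akin to the use of affine designs by Wallis and Fon-Der-Flaass \cite{Wal,FDF}. Our other ingredient from algebraic combinatorics is a family of distance-regular graphs found by de Caen, Mathon and Moorhouse \cite{CMM}.
\end{remark}

\section{Preliminaries}\label{sec:prel}

A {\em weighted graph} is a finite graph with a probability measure $\mu$ on its vertices, all weights being positive and rational. It is $\rho$-regular if $\mu(N(v))=\rho$ for all $v$. We let $a(G)$ be the minimum of $\mu(N(u)\cap N(v))$ over non-adjacent $u,v$, the case $u=v$ included. Replacing vertices with sets of twins of proportional sizes shows that $a(\rho)\geq a(G)$ for every weighted triangle-free $\rho$-regular $G$.

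The {\em height} of a rational number is $\hgt(\rho)\df\ln\ln\max(\den(\rho),3)$. All implied constants are absolute, and ``large'' and ``small'' refer to absolute thresholds. We use three known results.

\medskip\noindent{\bf Quadrangles} \cite[\S3.1]{PT}. For every prime power $q$ there is a generalized quadrangle of order $(q-1,q+1)$ with a spread, for example the Payne derivative of $W(q)$. It has $q^3$ points, every line has $q$ points, and every point is on $q+2$ lines. Two points are on at most one line, and three pairwise collinear points are on a common line. For non-collinear $x,y$ there are exactly $q+2$ points collinear with both; every line through $x$ or $y$ contains exactly one of them. The spread is a set of lines partitioning the points. We call these lines {\em special} and all others {\em ordinary}.

\medskip\noindent{\bf Covers} \cite{CMM}. For $m=2^{2t-1}$ there is an antipodal distance-regular graph with intersection array $\{2m-1,2m-2,1;1,2,2m-1\}$. That is, its vertex set consists of $2m$ independent classes of size $m$, any two classes are joined by a perfect matching, there are no triangles, and non-adjacent vertices from different classes have exactly two common neighbours.

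\medskip\noindent{\bf Primes} \cite{Ing}. For large $x$ there is a prime in $[x,x+x^{2/3}]$.

\section{The statement of the main results}

\begin{theorem}\label{thm:main}
There are $\kappa,\rho_0>0$ such that for every rational $\rho\in(0,\rho_0]$ with $\den(\rho)\leq\exp\exp(\rho^{-1/500})$ we have
$$
\rho^2+\kappa\rho^3\leq a(\rho)\leq\rho^2+\rho^3+2\rho^4.
$$
\end{theorem}

The upper bound here is just \eqref{eq:upper}. For particular densities we get a better constant in the lower bound.

\begin{theorem}\label{thm:half}
There are rationals $\sigma_t=(2+o(1))16^{-t}$ with $\ln\den(\sigma_t)\leq1/\sigma_t$ such that
$$
a(\sigma_t)\geq\sigma_t^2+\Big(\frac12-o(1)\Big)\sigma_t^3\qquad(t\to\infty).
$$
\end{theorem}

Theorem~\ref{thm:main} also shows that the double exponential bound in the finiteness theorem of \cite{Raz} reflects the truth.

\begin{corollary}
As $\epsilon\to0$, the number of $\rho$ with $a(\rho)\geq\epsilon$ is $\exp\exp(\epsilon^{-\Theta(1)})$.
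\end{corollary}
\begin{proof}
The upper bound follows from Remark~\ref{rem:den}. For the lower bound, apply Theorem~\ref{thm:main} to the rationals in $[\sqrt\epsilon,2\sqrt\epsilon]$.
\end{proof}

\section{Lifts of generalized quadrangles}\label{sec:lifts}

All our graphs come from one construction. Fix a quadrangle as in Section~\ref{sec:prel}, with point set $X$.

A {\em pattern of density $\sigma$} on a line $\ell$ consists of a finite probability space $\Lambda_\ell$ and a triangle-free graph $H_\ell$ on $\ell\times\Lambda_\ell$. We require that each set $\{x\}\times\Lambda_\ell$ is independent, and that each vertex $(x,\alpha)$ has a neighbourhood of measure $\sigma$ in $\{y\}\times\Lambda_\ell$, for every $y\in\ell\setminus\{x\}$.

Suppose that every line carries a pattern. A {\em fibre} is a weighted triangle-free graph $\Gamma$ together with {\em labels} $\xi_{x,\ell}\colon V(\Gamma)\to\Lambda_\ell$, one for each pair $x\in\ell$, such that:
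\begin{itemize}
\item[(F1)] each $\xi_{x,\ell}$ is distributed according to the measure of $\Lambda_\ell$, and for every $x$ the $q+2$ random variables $\xi_{x,\ell}$ are pairwise independent;
\item[(F2)] if $(u,v)\in E(\Gamma)$, then $(x,\xi_{x,\ell}(u))$ and $(x,\xi_{x,\ell}(v))$ have no common neighbour in $H_\ell$.
\end{itemize}
In practice we specify $q+2$ maps on $V(\Gamma)$ and, at each point, assign them bijectively to the lines through it.

The {\em lift} $G$ has vertex set $X\times V(\Gamma)$, with the product of the uniform measure and the measure of $\Gamma$. We join $(x,u)$ to $(x,v)$ if $(u,v)\in E(\Gamma)$. For distinct $x,y$ on a line $\ell$, we join $(x,u)$ to $(y,v)$ if $(x,\xi_{x,\ell}(u))$ and $(y,\xi_{y,\ell}(v))$ are adjacent in $H_\ell$. There are no other edges. The {\em mass} of a set of vertices is $q^3$ times its measure, so the vertices over one point have total mass 1. The {\em codegree} of two vertices is the mass of their common neighbourhood.

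\begin{lemma}\label{lem:lift}
Suppose that the patterns have density $\sigma$ on ordinary lines and $j\sigma$ on special lines, and that $\Gamma$ is $i\sigma$-regular, where $0\leq i,j\leq2$. Then $G$ is triangle-free and $\rho$-regular with
\begin{equation}\label{eq:density}
\rho=\frac{\sigma\,(q^2-1+j(q-1)+i)}{q^3}.
\end{equation}
If, in addition, all non-adjacent pairs lying over equal or collinear points have codegree at least $(q+2j)\sigma^2$, then $a(G)=(q+2j)\sigma^2/q^3$ and
\begin{equation}\label{eq:ratio}
\frac{a(G)}{\rho^2}=1+\frac{2+2j-j^2-2i}{q^2}+O(q^{-3}).
\end{equation}
\end{lemma}
\begin{proof}
A triangle of $G$ over three distinct points would lie over one line $\ell$ and give a triangle in $H_\ell$. A triangle over two points would contradict (F2), and a triangle over one point would be a triangle in $\Gamma$. Every point is on $q+1$ ordinary lines and one special line, which gives \eqref{eq:density}.

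Let $x,y$ be non-collinear, and let $z$ be collinear with both. Whether $(z,w)$ is adjacent to $(x,u)$ depends only on the label of $w$ for the line $zx$, and similarly for $(y,v)$ and the line $zy$. These lines are distinct. By (F1), the common neighbours of $(x,u)$ and $(y,v)$ over $z$ therefore have mass equal to the product of the densities of the two lines. Special lines are disjoint, so two of the $q+2$ points $z$ contribute $j\sigma^2$ and the others contribute $\sigma^2$. Hence every pair over non-collinear points has codegree exactly $(q+2j)\sigma^2$.

Under the additional assumption we thus have
$$
\frac{a(G)}{\rho^2}=\frac{q^3(q+2j)}{(q^2+jq-1-j+i)^2}
=\frac{q^4+2jq^3}{q^4+2jq^3-(2+2j-j^2-2i)q^2+O(q)}. \qedhere
$$
\end{proof}

A weighted triangle-free $\sigma$-regular graph $H$ defines the {\em product pattern} of density $\sigma$. Here $\Lambda_\ell=V(H)$, and $(x,\alpha)$ is joined to $(y,\beta)$ if $x\neq y$ and $(\alpha,\beta)\in E(H)$. Condition (F2) holds for this pattern whenever the labels are homomorphisms $\Gamma\to H$. We also record the following immediate fact.
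\begin{itemize}
\item[$(*)$] Let $\ell$ carry the product pattern of $H$. If two vertices of $G$ lie over (possibly equal) points of $\ell$, and their labels for $\ell$ are non-adjacent in $H$, then their codegree is at least $(q-2)a(H)$.
\end{itemize}

\begin{lemma}\label{lem:two}
Let $q$ be a large prime, and let $\sigma,\sigma'\in(0,1/2]$ be rationals with $\sigma/2\leq\sigma'\leq2\sigma$. Suppose that both $a(\sigma)$ and $a(\sigma')$ are at least $(1+7/q)\sigma^2$. Then $a(\rho)\geq(1+q^{-2})\rho^2$ for
\begin{equation}\label{eq:two}
\rho=\frac{(q^2-1)\sigma+(q-1+\sigma^{q+1})\sigma'}{q^3}.
\end{equation}
\end{lemma}
\begin{proof}
Take graphs $H,H'$ attaining $a(\sigma),a(\sigma')$. Put the product pattern of $H$ on the ordinary lines and that of $H'$ on the special lines. Let $\Gamma$ have vertex set $V(H)^{q+1}\times V(H')$, two tuples being adjacent if they are adjacent in every coordinate. The labels are the coordinates. This is a fibre, and it is $\sigma^{q+1}\sigma'$-regular. In the notation of Lemma~\ref{lem:lift} we have $j\in[1/2,2]$ and $i\leq2^{-q}$, and \eqref{eq:density} becomes \eqref{eq:two}.

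Fact $(*)$ applies to every non-adjacent pair over collinear points. It also applies to every non-adjacent pair over one point, since the two tuples are non-adjacent in some coordinate. All these codegrees are therefore at least
$$(q-2)(1+7/q)\sigma^2\geq(q+4)\sigma^2\geq(q+2j)\sigma^2.$$
As $2+2j-j^2\geq2$, the lemma follows from \eqref{eq:ratio}.
\end{proof}

Call an interval {\em $(\gamma,T)$-good} if $a(\rho)\geq(1+\gamma)\rho^2$ for all rationals $\rho$ in it with $\hgt(\rho)\leq T$. The {\em relative length} of $[\alpha,(1+\epsilon)\alpha]$ is $\epsilon$. Let $b_q\df(q+2)(q-1)/q^3$, and note that $q-1\leq1/b_q\leq q$. The next lemma moves good intervals to smaller densities.

\begin{lemma}\label{lem:scale}
Let $[\alpha,(1+\epsilon)\alpha]\subseteq(0,1/2]$ be $(\gamma,T)$-good, where $\gamma>0$ and $0<\epsilon\leq1$.
\begin{itemize}
\item[\rm(a)] If $q\geq\max(8/\gamma,1/\epsilon)$ is a large prime, then the interval $[(1+\epsilon/2)\alpha b_q,\,(1+\epsilon)\alpha b_q]$ is $(q^{-2},\,T-2\ln q)$-good.
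\item[\rm(b)] Let $\rho>0$ be rational and $x\df\alpha/\rho$. If $x\geq\max(8/\gamma,(4/\epsilon)^3)$ is large and $\hgt(\rho)\leq T-2\ln(2x)$, then $a(\rho)\geq(1+(2x)^{-2})\rho^2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Given a rational $\rho$ in this interval with $\hgt(\rho)\leq T-2\ln q$, set
$$
\sigma\df\rho/b_q,\qquad\sigma'\df\frac{(q-1)\sigma}{q-1+\sigma^{q+1}}.
$$
Then \eqref{eq:two} holds. Since $(1-2^{-q})\sigma\leq\sigma'\leq\sigma$, both numbers lie in $[\alpha,(1+\epsilon)\alpha]$. Also $\den(\sigma)\leq2q^2\den(\rho)$ and $\den(\sigma')\leq q\den(\sigma)^{q+1}$, so both have height at most $\hgt(\rho)+2\ln q\leq T$. Hence $a(\sigma)$ and $a(\sigma')$ are at least $(1+8/q)(\sigma')^2\geq(1+7/q)\sigma^2$, and Lemma~\ref{lem:two} applies.

(b) The interval $[(1+\epsilon/2)x+1,(1+\epsilon)x]$ has length at least $2x^{2/3}-1\geq(2x)^{2/3}$. So it contains a prime $q$, and $x\leq q\leq2x$. For this $q$, the number $\rho$ lies in the interval from (a).
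\end{proof}

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:half}}

We first prove Theorem~\ref{thm:half}, which gives a gain of the right order at a sparse set of densities. Next we construct short intervals in which all rationals, up to a double exponential denominator, have a smaller gain. Finally we combine the two.

\subsection{Half of the window}

Let $m=2^{2t-1}$ be large and $q=2m$. Every line will carry the cover from Section~\ref{sec:prel}, which is a pattern of density $1/m$. It gives collinear pairs the codegree $q/m^2$, just short of the $(q+2)/m^2$ required by Lemma~\ref{lem:lift}. The edges of the fibre must supply the difference, and by \eqref{eq:ratio} they must do it economically.

\begin{lemma}\label{lem:fibre}
There is a set $F$ of size at most $2m^{m+4}$, with the uniform measure, and $2m+2$ uniformly distributed, pairwise independent maps $F\to\F_m$ with the following properties. Let $\Gamma$ join two elements of $F$ if they differ under all of these maps.
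\begin{itemize}
\item[\rm(a)] $\Gamma$ is bipartite and regular, of density at most $(1+o(1))/m$.
\item[\rm(b)] For each of the maps $\xi$, each $u\in F$ and each $\beta\neq\xi(u)$, the set of neighbours $v$ of $u$ with $\xi(v)=\beta$ has measure at least $1/m^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $L_0,\ldots,L_m$ be pairwise non-proportional linear forms on $\F_m^2$. Every non-zero vector is in the kernel of exactly one of them. Let $h\df\lfloor m^{1/4}\rfloor$. We will choose non-zero $d_0,\ldots,d_{h-1}\in\F_m$, and we put $d_k\df0$ for $k\geq h$. Let
$$
S\df\{z\in\F_m^2: L_k(z)\neq d_k\text{ for all }k\}.
$$
Thus $S$ is obtained from $\bigcup_{k<h}\ker L_k\setminus\{0\}$ by letting each index $l<h$ {\em remove} the points with $L_l(z)=d_l$. In particular, $|S|\leq hm$.

\begin{claim}\label{clm:lines}
The $d_k$ can be chosen so that every affine line $\{L_k=\beta\}$ with $\beta\neq d_k$ contains at least $h-5$ points of $S$.
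\end{claim}
\begin{proof}[Proof of Claim \ref{clm:lines}]
The index $k$ removes nothing from such a line. Any other index $l$ removes at most one point, because $L_l$ is injective on the line. If $\beta=0$, then $k<h$, and at least $m-h$ points remain.

If $\beta\neq0$, the line has $h-1$ or $h$ points before the removal. Choose $d_0,\ldots,d_{h-1}$ independently and uniformly from $\F_m\setminus\{0\}$. Each $l\neq k$ removes one of these points with probability at most $h/(m-1)$, independently of the others. So five or more indices $l\neq k$ do so with probability at most $(h^2/(m-1))^5=O(m^{-5/2})$. There are fewer than $m^2$ pairs $(k,\beta)$ with $\beta\neq0$, and the union bound finishes the proof.
\end{proof}

The claim also gives $|S|\geq(h-5)(m-1)$.

For $0\leq r\leq m$, consider the following $m+1$ pairwise non-proportional linear forms on $Y\df\F_m^2\times\F_m^r$: the forms $L_r,\ldots,L_m$ on the first factor and the $r$ coordinates of the second. The set $Y^*$ on which none of them vanishes has density
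$$p_r=\frac rm\Big(1-\frac1m\Big)^{r+1}.$$
We have $p_0=0$, $p_{r+1}\leq p_r+1/m$ and $p_m>1/4$. Hence we can fix $r$ so that $p\df p_r$ satisfies
$$\frac2{h-5}\leq p\leq\frac2{h-5}+\frac1m.$$
Since $Y^*$ is invariant under non-zero scalars, each of the forms takes all non-zero values equally often on $Y^*$.

Let $F\df\F_2\times\F_m^2\times Y$. The first $m+1$ maps are $(\delta,z,y)\mapsto L_k(z)+\delta d_k$, and the other $m+1$ maps are the above forms in $y$. They are uniform and pairwise independent. They are also additive, as the characteristic is 2. So $\Gamma$ is the Cayley graph of $F$ generated by the elements on which no map vanishes, and these form the set $\{1\}\times S\times Y^*$. It is bipartite, and its density is
$$\frac{|S|p}{2m^2}\leq\frac{hp}{2m}=\frac{1+o(1)}m.$$

For (b) we need the measure of the generators on which $\xi$ takes a given non-zero value. For a map of the first kind it is at least $(h-5)p/(2m^2)$ by Claim~\ref{clm:lines}. For a map of the second kind it equals $|S|p/(2m^2(m-1))\geq(h-5)p/(2m^2)$. In both cases it is at least $1/m^2$.
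\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Put the cover on every line, identifying each class with $\F_m$, and take $\Gamma$ and the labels from Lemma~\ref{lem:fibre}. Distinct vertices in one class of the cover have no common neighbour, so (F2) holds. We are in the setting of Lemma~\ref{lem:lift} with $\sigma=1/m$, $j=1$ and $i\leq1+o(1)$. It remains to show that non-adjacent pairs over equal or collinear points have codegree at least $(q+2)/m^2$.

Two non-adjacent vertices over the same point have the same label for some line. So their codegree is at least $(q-1)/m$, which is enough.

Now let $(x,u),(y,v)$ be non-adjacent, where $x\neq y$ lie on $\ell$, and let $\alpha,\beta$ be their labels for $\ell$. The two common neighbours of $(x,\alpha)$ and $(y,\beta)$ in the cover yield common neighbours of mass $2/m=q/m^2$ over $\ell\setminus\{x,y\}$. Next, $(y,\beta)$ is matched in the cover with some $(x,\beta')$, and $\beta'\neq\alpha$. If $u'$ is a neighbour of $u$ in $\Gamma$ and $\xi_{x,\ell}(u')=\beta'$, then $(x,u')$ is another common neighbour. By Lemma~\ref{lem:fibre}(b), these vertices have mass at least $1/m^2$. The same holds over $y$, and the total is at least $(q+2)/m^2$.

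Let $\sigma_t$ be the density of the lift $G$. By \eqref{eq:density}, $\sigma_t=(2+o(1))q^{-2}$, where $q=4^t$. By \eqref{eq:ratio},
$$
a(G)/\sigma_t^2\geq1+(1-o(1))q^{-2}=1+(1/2-o(1))\sigma_t.
$$
Finally, $G$ carries the uniform measure on $q^3|F|$ vertices, so $\ln\den(\sigma_t)=O(m\ln m)\leq1/\sigma_t$.
\end{proof}

\subsection{Prescribing the density}

Let $B$ be a bipartite graph with sides $L,R$, each carrying a rational probability measure. We say that $B$ has {\em value} $v$ if the neighbourhood of every vertex has measure $v$ in the opposite side. An {\em empty rectangle} is a set $L'\times R'\subseteq L\times R$ containing no edges. The {\em width} of $B$ is the least number of empty rectangles that cover all non-edges in $L\times R$.

We need graphs of prescribed value and very small width. The first step is a quantitative relative of the fact that every rational $\geq1$ is the fractional covering number of a hypergraph \cite{CFGG}.

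\begin{lemma}\label{lem:lp}
For every rational $\tau\geq40\ln(2\den(\tau))$ there is a bipartite graph of value $1/\tau$ and width $O(\ln\tau)$.
\end{lemma}
\begin{proof}
Write $\tau=\lfloor\tau\rfloor+P/D$ with $D=\den(\tau)$, and let $2^{l-1}\leq D<2^l$. Consider the following Markov chain. Starting from a state $o$, it tosses $l$ fair coins and reads them as a number $Z\in[0,2^l)$, most significant bit first. It remembers only the number of tosses and how the current prefix compares with the corresponding prefixes of $P$ and $D$. With the last toss it moves to a terminal state {\sf yes} if $Z<P$, to a terminal state {\sf no} if $P\leq Z<D$, and back to $o$ otherwise.

The chain has $N\leq9l+2$ states and ends in {\sf yes} with probability $P/D$. The expected number of rounds is $2^l/D\leq2$, so every state is visited at most twice in expectation. Let $k',k''$ be the two, possibly equal, successors of a non-terminal state $k$.

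Consider the problem of minimizing $w+\sum_k(x_k+y_k)$ over non-negative variables subject to
\begin{align*}
x_k+y_k&\geq1\quad\text{(all $k$)}, & x_{\sf yes}&\geq1,\\
x_k+\tfrac12(y_{k'}+y_{k''})&\geq1\quad\text{(non-terminal $k$)}, & w+\tfrac12y_o&\geq1.
\end{align*}
We claim that the optimum is $N+(1+P/D)/2$. This value is attained when $x_k$ is the probability of ending in {\sf yes} from $k$, $y_k=1-x_k$ and $w=1-y_o/2$. Conversely, given a feasible solution, let $s_k\df x_k+y_k-1\geq0$ and $p_k\df1-y_k=x_k-s_k$. Then
$$
p_k\geq\tfrac12(p_{k'}+p_{k''})-s_k,\qquad p_{\sf yes}\geq1-s_{\sf yes},\qquad p_{\sf no}\geq-s_{\sf no}.
$$
Iterating these inequalities along the chain gives $p_o\geq P/D-2\sum_ks_k$. The objective is therefore at least $(1+p_o)/2+N+\sum_ks_k\geq N+(1+P/D)/2$.

Take two disjoint copies of this program. Add $\lfloor\tau\rfloor-2N-1\geq0$ new variables to the objective, each constrained only to be at least 1. We obtain a program $\min\{\mathbf1^Tz: Mz\geq\mathbf1,\ z\geq0\}$ with optimum $\tau$. The matrix $M$ has $O(\tau)$ rows and columns, entries in $\{0,\frac12,1\}$ and row sums at most 2.

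Let $z$ and $z^*$ be rational optimal solutions of this program and of its dual. Both have sum $\tau$. By complementary slackness, $Mz$ equals 1 on the support of $z^*$, and $M^Tz^*$ equals 1 on the support of $z$. Restrict $M$ to these supports, and weight the rows by $z^*/\tau$ and the columns by $z/\tau$. Split each row and each column into two of half the weight, replacing the entries $0,\frac12,1$ with the $2\times2$ zero, identity and all-one matrices. The result is the matrix of a bipartite graph of value $1/\tau$, and each row has at most four neighbours.

Let $R'$ be a uniformly random set of columns, and let $L'$ consist of the rows with no neighbour in $R'$. The empty rectangle $L'\times R'$ covers any given non-edge with probability at least $1/32$. As there are $O(\tau^2)$ non-edges, the width is $O(\ln\tau)$.
\end{proof}

Using this lemma at two scales gains another exponential.

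\begin{lemma}\label{lem:value}
Let $T$ be a large integer. Every rational $v\in[T^{-2},2T^{-2}]$ with $\hgt(v)\leq T$ is the value of a bipartite graph of width at most $T^2$.
\end{lemma}
\begin{proof}
Let $K\df\lceil e^{2T}\rceil$. Choose an integer multiple $v_1$ of $1/K$ with $1/K\leq v-v_1<2/K$, and define $v_2$ by $1-v=(1-v_1)(1-v_2)$. Then $1/v_1\in[T^2/2,2T^2]$ has denominator at most $K$. Also $1/v_2\in[K/3,K]$ has denominator at most $K\den(v)\leq K\exp(e^T)$. So Lemma~\ref{lem:lp} applies to both, and gives graphs of values $v_1,v_2$ and widths $O(\ln T)$, $O(T)$.

Take the products of their left sides and of their right sides, and join two pairs if they are adjacent in at least one coordinate. This graph has value $v$. Its non-edges are covered by $O(T\ln T)$ products of empty rectangles.
\end{proof}

\begin{lemma}\label{lem:seed}
For every large integer $T$ there is a $(T^{-5},T)$-good interval of relative length $T^{-9}$ whose endpoints are $\Theta(T^{-2})$.
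\end{lemma}
\begin{proof}
Fix a prime $q\in[2T^2,4T^2]$. Every line will carry the product pattern of the pentagon, viewed as the graph on $\F_5$ in which $\alpha,\beta$ are adjacent when $\alpha-\beta=\pm1$. It has density $2/5$, and $a(C_5)=1/5$.

Let $d$ be minimal with $(5^d-1)/4\geq q+2$, so that $5^d=\Theta(T^2)$. Choose pairwise non-proportional linear forms $f_1,\ldots,f_{q+2}$ on $\F_5^d$, the first $5d$ of which are $z\mapsto z_k+\lambda z_{k+1}$ $(k\in\mathbb Z_d,\ \lambda\in\F_5)$.

Let $v$ be as in Lemma~\ref{lem:value}, and let $B$ be the corresponding graph, with sides $L,R$. Give each side total weight $1/2$. An empty rectangle $L'\times R'$ defines a homomorphism $B\to C_5$ by
$$
L'\mapsto0,\qquad R\setminus R'\mapsto1,\qquad L\setminus L'\mapsto2,\qquad R'\mapsto3.
$$
It sends every pair in the rectangle to a non-edge. Choose homomorphisms $\phi_1,\ldots,\phi_{q+2}\colon B\to C_5$ so that the first $5d$ are $L\mapsto0,\ R\mapsto1$, and the others include those defined by a cover of the non-edges by at most $T^2$ empty rectangles.

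Let $\Gamma$ be the disjoint union of $5^d$ equally weighted copies of $B$, indexed by $z\in\F_5^d$, and let
$$\xi_s(z,u)\df f_s(z)+\phi_s(u).$$
These maps are uniform, pairwise independent homomorphisms $\Gamma\to C_5$, so they make $\Gamma$ a fibre.

We check that any non-adjacent $(z,u),(z',u')$ receive non-adjacent labels under some $\xi_s$. Suppose first that $z=z'$. If $u,u'$ are on the same side, take $s=1$; otherwise take a rectangle covering this pair. Suppose now that $z_{k+1}\neq z'_{k+1}$ for some $k$. As $s$ runs over the five forms $z_k+\lambda z_{k+1}$, the difference of the two labels takes all values in $\F_5$, and in particular the value 0.

So $(*)$ applies to all non-adjacent pairs over equal or collinear points. Their codegree is at least $(q-2)/5\geq(q+2)(2/5)^2$. Lemma~\ref{lem:lift}, with $j=1$ and $i=o(1)$, now gives $a(\rho)\geq(1+q^{-2})\rho^2\geq(1+T^{-5})\rho^2$ for
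$$
\rho=\frac1{q^3}\Big(\frac25(q+2)(q-1)+\frac v{2\cdot5^d}\Big).
$$
The numbers $q,d$ do not depend on $v$. As $v$ ranges over $[T^{-2},2T^{-2}]$, this $\rho$ ranges over an interval with endpoints $\Theta(T^{-2})$ and relative length $\Theta(T^{-8})$. Since $\den(v)\leq\den(\rho)$, this interval is $(T^{-5},T)$-good, and we take a subinterval.
\end{proof}

\begin{corollary}\label{cor:first}
We have $a(\rho)\geq\rho^2$ for every small rational $\rho>0$ with $\hgt(\rho)\leq\rho^{-1/50}$.
\end{corollary}
\begin{proof}
Let $T\df\lceil\rho^{-1/40}\rceil$, and apply Lemma~\ref{lem:scale}(b) to the interval from Lemma~\ref{lem:seed}. Here $x=\Theta(T^{38})$ exceeds both $8T^5$ and $64T^{27}$, and $\rho^{-1/50}\leq T-2\ln(2x)$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}

We put a graph from Theorem~\ref{thm:half} on the ordinary lines, and use a graph from Corollary~\ref{cor:first} on the special lines to adjust the density. The latter graph does not need any gain of its own, because it is denser.

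Let $\sigma\df\sigma_t$ for a large $t$, to be chosen below. Then $a(\sigma)\geq(1+\sigma/3)\sigma^2$. Fix a prime $q_1\in[21/\sigma,42/\sigma]$, so that $a(\sigma)\geq(1+7/q_1)\sigma^2$. Let $I_1$ be the interval of values taken by \eqref{eq:two} for $q=q_1$ and $\sigma'\in[3\sigma/2,2\sigma]$. Its endpoints are $\Theta(\sigma^2)$ and its relative length is $\Theta(\sigma)$.

\begin{claim}\label{clm:I1}
$I_1$ is $(q_1^{-2},\sigma^{-1/51})$-good.
\end{claim}
\begin{proof}
Let $\rho_1\in I_1$ have height at most $\sigma^{-1/51}$, and solve \eqref{eq:two} for $\sigma'$. Then $\den(\sigma')\leq q_1\den(\sigma)^{q_1+1}\den(\rho_1)$. Since $\ln\den(\sigma)\leq1/\sigma$, we get $\ln\den(\sigma')\leq\exp(\sigma^{-1/51})+O(\sigma^{-2})$, and hence $\hgt(\sigma')\leq(\sigma')^{-1/50}$. By Corollary~\ref{cor:first}, $a(\sigma')\geq(\sigma')^2\geq(1+7/q_1)\sigma^2$. Now apply Lemma~\ref{lem:two}.
\end{proof}

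The interval $I_1$ is too short, compared with its gain $q_1^{-2}$, for an efficient use of Lemma~\ref{lem:scale}(b), so we make one intermediate step. Fix a prime $q_2\in[8q_1^2,16q_1^2]$. Lemma~\ref{lem:scale}(a) turns $I_1$ into a $(q_2^{-2},\sigma^{-1/52})$-good interval $[\alpha,(1+\epsilon)\alpha]$, where
$$
\alpha=\Theta(\sigma^4),\qquad\epsilon=\Theta(\sigma),\qquad q_2^2=\Theta(\sigma^{-4}).
$$
In particular, there is an absolute constant $\eta>0$ such that $\alpha/(8q_2^2)\geq\eta\sigma^8$ for all large $t$.

Now let $\rho$ be a small rational with $\hgt(\rho)\leq\rho^{-1/500}$, and choose the largest $t$ for which $\rho\leq\eta\sigma_t^8$. Since $\sigma_t/\sigma_{t+1}\to16$, we have $\rho=\Theta(\sigma^8)$. We check the hypotheses of Lemma~\ref{lem:scale}(b) for $x\df\alpha/\rho=\Theta(\sigma^{-4})$. First, $x\geq8q_2^2$ by the choice of $t$. Second, $x\geq(4/\epsilon)^3=\Theta(\sigma^{-3})$. Third,
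$$\hgt(\rho)=O(\sigma^{-8/500})\leq\sigma^{-1/52}-2\ln(2x).$$
The lemma gives
$$
\frac{a(\rho)}{\rho^2}-1\geq\frac1{4x^2}=\Omega(\sigma^8)=\Omega(\rho).
$$
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusion}

We have determined $a(\rho)$ for small densities up to the constant in the second-order term. We have neither constructed nor excluded any TFSR graph, but the results limit what upper bounds on $a(\rho)$ can achieve. By \eqref{eq:tfsr} and Theorem~\ref{thm:main}, they cannot exclude Moore graphs of large degree, although such graphs do not exist. By Theorem~\ref{thm:half}, there is no bound $\rho^2+\beta\rho^3$ with $\beta<1/2$, which would have disposed of all but finitely many feasible parameter sets with $c=2$.

The effect is already visible at moderate densities. The construction in Lemma~\ref{lem:two}, with $q=31$ and $H=H'=K_2$, gives a graph with $\rho<57/3250$ and $a(G)/\rho^2>1.003$. A Moore graph of degree 57 would have $\rho=57/3250$ and the ratio $3250/3249<1.0004$. So no upper bound $a_0(\rho)$ for which $a_0(\rho)/\rho^2$ is non-decreasing can exclude it.

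The main question left open is the value of
$$
\beta^*\df\limsup_{\rho\to0}\frac{a(\rho)-\rho^2}{\rho^3}\in\Big[\frac12,1\Big].
$$
A proof that $\beta^*<1$ would show, by \eqref{eq:tfsr}, that $c$ is bounded in all sufficiently sparse TFSR graphs. Our lifts lose a constant fraction of the window to paths of length two whose ends lie over the same point. We do not know whether a different base geometry can avoid this loss.

It would also be interesting to find the correct exponent in the restriction on the denominator. By Theorem~\ref{thm:main} and Remark~\ref{rem:den}, it lies between $1/500$ and $2$.

\begin{thebibliography}{CFGG88}

\bibitem[Aki26]{Aki} K. Akiyama. Nonexistence of a strongly regular graph with parameters $(266,45,0,9)$: a certificate-free Lean proof. arXiv:2609.08319, 2026.

\bibitem[Big09]{Big} N. Biggs. Strongly regular graphs with no triangles. arXiv:0911.2160, 2009.

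\bibitem[CFGG88]{CFGG} F. Chung, Z. F\"uredi, M. Garey and R. Graham. On the fractional covering number of hypergraphs. {\em SIAM J. Discrete Math.}, 1:45--49, 1988.

\bibitem[CMM95]{CMM} D. de Caen, R. Mathon and G. E. Moorhouse. A family of antipodal distance-regular graphs related to the classical Preparata codes. {\em J. Algebraic Combin.}, 4:317--327, 1995.

\bibitem[Con17]{Con} D. Conlon. A sequence of triangle-free pseudorandom graphs. {\em Combin. Probab. Comput.}, 26:195--200, 2017.

\bibitem[FDF02]{FDF} D. Fon-Der-Flaass. New prolific constructions of strongly regular graphs. {\em Adv. Geom.}, 2:301--306, 2002.

\bibitem[FS94]{FS} Z. F\"uredi and \'A. Seress. Maximal triangle-free graphs with restrictions on the degrees. {\em J. Graph Theory}, 18:11--24, 1994.

\bibitem[HL18]{HL} I. Haviv and D. Levy. Symmetric complete sum-free sets in cyclic groups. {\em Israel J. Math.}, 227:931--956, 2018.

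\bibitem[HS84]{HS} D. Hanson and K. Seyffarth. $k$-saturated graphs of prescribed maximum degree. {\em Congr. Numer.}, 42:169--182, 1984.

\bibitem[Ing37]{Ing} A. E. Ingham. On the difference between consecutive primes. {\em Quart. J. Math.}, 8:255--266, 1937.

\bibitem[PT09]{PT} S. E. Payne and J. A. Thas. {\em Finite Generalized Quadrangles}. European Mathematical Society, second edition, 2009.

\bibitem[Raz20]{Raz} A. Razborov. An extremal problem motivated by triangle-free strongly regular graphs. arXiv:2006.01937, 2020.

\bibitem[Wal71]{Wal} W. D. Wallis. Construction of strongly regular graphs using affine designs. {\em Bull. Austral. Math. Soc.}, 4:41--49, 1971.

\bibitem[WYZ24]{WYZ} J. Wang, W. Yang and F. Zhao. Triangle-free graphs with large minimum common degree. arXiv:2408.05547, 2024.

\end{thebibliography}
\end{document}
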